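\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\bV}{\mathbf V}
\newcommand{\cJ}{\check J}
\newcommand{\hZ}{\hat Z}
\newcommand{\e}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\fsl}{\phi_{\rm sl}}

\title{A short construction of Rozansky's $U(1)$-reducible connection
invariant of links: KZ equation and Burau representation}
\author{Claude}
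\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rozansky's theorem on the $U(1)$-reducible
connection contribution to the colored Jones polynomial of a link,
including its integrality claims and degree bounds. The invariant is
obtained from the graded trace of the Knizhnik--Zamolodchikov holonomy of
a braid on highest weight vectors. With variables $t_i$ on the components,
the connection is linear in $\log t_i$ and $\log q$. One expansion in
iterated integrals therefore controls both the Alexander--Conway
denominators and the dependence on the colors. No component is cut open,
and so invariance and uniqueness follow from the linear independence of two
exponentials.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The colored Jones polynomial of a knot determines its Alexander--Conway
polynomial $\Delta$. This was conjectured by P.~Melvin and
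H.~Morton~\cite{MM} and proved by D.~Bar-Natan and
S.~Garoufalidis~\cite{BG}. L.~Rozansky~\cite{R1} then found that $\Delta$
governs the whole expansion in $h=q-1$:
\[
 J_\alpha=[\alpha]\sum_{n\ge0}
 \frac{P_n(q^\alpha)}{\Delta(q^\alpha)^{2n+1}}\,h^n,
 \qquad P_n\in\ZZ[t^{\pm1}].
\]
In~\cite{R2} he constructed the analogous series for links. His proof cuts
one strand of a closed braid and regularizes the resulting trace by
projectors. It expands the $R$-matrix in four ways, according to the type
of crossing, and treats mixed crossings with an auxiliary Verma module. A
long induction then removes the dependence on the component that was cut.

The case of knots has since been treated through the Kontsevich
integral~\cite{Kr} and by Gaussian methods~\cite{BV,Bo}. The Kontsevich
integral also gives a graph-valued version for links~\cite{R3}.
S.~Park~\cite{Pa} adapted the argument of~\cite{R1} to a knot accompanied
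by a link with fixed colors. We know of no later proof of the complete
statement of~\cite{R2}.

Our proof rests on two changes. First, we take the trace over highest
weight vectors, which treats all components alike. For knots this formula
is due to T.~Ito~\cite{It}, who deduced the Melvin--Morton conjecture from
it. Second, we expand the holonomy of the Knizhnik--Zamolodchikov (KZ)
equation in place of the $R$-matrix. The KZ connection is given by two
explicit differential operators of second order, together with the
classical Casimir tensor, and it is easy to restrict to highest weight
vectors. We need the $R$-matrix only for integrality and to recognize the
Burau matrix. The one tool that we add to those of~\cite{R2} is the
Drinfeld--Kohno theorem for finite-dimensional modules.

Several ideas are kept from~\cite{R1,R2}: a parameter in the trace, the
Verma module resolution, the rescaling of the $R$-matrix, the
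differentiation of an inverse determinant, the use of an auxiliary
component and of exponentials to prove uniqueness, and the comparison of
two denominators. The insertion of differential operators into the trace of
a linear substitution is also used for knots in type $A$ in~\cite{FZ}. The
relation of the KZ equation on highest weight vectors to the Burau and
Lawrence representations is well known; see~\cite{Ko2}.

\subsection{Notations, definitions and basic properties}

\subsubsection{Variables}

We put $q=1+h=e^\e$, $v=q^{1/2}$, $[n]=(v^n-v^{-n})/(v-v^{-1})$ and
$t_i=e^{a_i}$. For a multi-index $m$ we write $a^m=\prod a_i^{m_i}$ and
$|m|=\sum m_i$. Monomials may have negative exponents, and $\doteq$ denotes
equality up to a sign and a monomial in the $t_i^{1/2}$. A rational function
is \emph{regular at $t_i=1$} if it has a denominator that does not vanish
identically at $t_i^{1/2}=1$. If the coefficients of a Laurent series in $h$
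are regular at $t_i=1$, we can substitute $t_i=q^\beta$ and expand in $h$
again.

\subsubsection{Links and braids}

Let $\cL$ and $\cL'$ be disjoint links in $S^3$ with $L$ and $L'$
components. We write $i\in\cL$ if $i$ labels a component $\cL_i$ of $\cL$,
and $\cL_{(i)}$ for $\cL\setminus\cL_i$. Each $i\in\cL$ carries a variable
$t_i$. Given orientations, $l_{ij}$ is the linking number of two distinct
components of $\cL\cup\cL'$. For a component $j$ of either link we set
\[
 \tau_j=\prod_{i\in\cL,\ i\ne j}t_i^{l_{ij}} .
\]

Suppose that $\cL\cup\cL'$ is the closure of a braid $b$. Let $N_i$ be the
number of strands of the component $i$, and $l_{ii}$ the sum of the signs of
its self-crossings. These strands are permuted cyclically, so $N_i-l_{ii}$
is odd. Put
\[
 N=\sum_{i\in\cL}N_i,\qquad N'=\sum_{j\in\cL'}N_j,\qquad
 T=\prod_{i\in\cL}t_i^{N_i}.
\]
The letters $s,r$ label strands. A strand inherits the color and the
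variables of its component.

\subsubsection{Alexander--Conway function}

Let $\nabla=\nabla(\cL;t)$ be the Conway potential function of a non-empty
oriented link, evaluated at $t_i^{1/2}$. We use the following
facts~\cite{Ha}. If $L\ge2$, then $\nabla\in\ZZ[t^{\pm1/2}]$. If $L=1$, then
$\nabla=\Delta/(t^{1/2}-t^{-1/2})$ with $\Delta\in\ZZ[t^{\pm1}]$ and
$\Delta(1)=1$. We have $\nabla(t^{-1})=(-1)^L\nabla(t)$. Reversing $\cL_i$
changes the sign of $\nabla$ and inverts $t_i$. For $L\ge 2$ the Torres
formula holds:
\begin{equation}\label{torres}
 \nabla(\cL)|_{t_i=1}=(\tau_i^{1/2}-\tau_i^{-1/2})\,\nabla(\cL_{(i)}).
\end{equation}

We put $\delta=\Delta$ if $L=1$ and $\delta=\nabla$ if $L\ge2$. The link
$\cL$ is \emph{non-degenerate} if it is empty or $\nabla\not\equiv0$. A
component $i$ is \emph{removable} if $L=1$, or if $\tau_i\ne1$ and
$\cL_{(i)}$ is non-degenerate. In both cases $\delta|_{t_i=1}\not\equiv0$.

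\subsubsection{Burau representation}

Let $L\geq1$, and delete the strands of $\cL'$ from $b$. To a positive
crossing, entered by $s$ on the left and by $r$ on the right, assign the
block
\begin{equation}\label{block}
 \begin{pmatrix}1-t_r^{-1}&t_s^{-1}\\1&0\end{pmatrix}.
\end{equation}
To a negative crossing assign the inverse of the block of the positive
crossing that cancels it. The product $B$ of the resulting $N\times N$
matrices is the abelianized Fox Jacobian of Artin's automorphism, evaluated
at $t^{-1}$. The multivariable Burau formula \cite[Theorem~1 and
Remark~(2)]{Mo} states that
\begin{equation}\label{burau}
 \chi(x):=\frac{\det(1-xB)}{1-x}\in\ZZ[t^{\pm1}][x],
 \qquad \chi(1)\doteq(T-1)\,\nabla .
\end{equation}

\subsubsection{Modules, $R$-matrix and colored Jones polynomial}

For $\gamma\in\CC$ let $M_\gamma$ be the dual Verma module $\CC[z]$ of
$\mathfrak{sl}_2$, on which
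\begin{equation}\label{verma}
 X=\partial_z,\qquad H=\gamma-1-2z\partial_z,\qquad
 Y=z(\gamma-1-z\partial_z).
\end{equation}
For a positive integer $\beta$, the polynomials of degree less than $\beta$
form the irreducible module $V_\beta$, and $\partial_z^\beta$ induces an
isomorphism $M_\beta/V_\beta\cong M_{-\beta}$. On a tensor product, $X$ and
$H$ denote the diagonal actions.

Color the components by positive integers $\gamma_i$, and put
$\lambda_i=\gamma_i-1$. In the standard basis of the quantum modules, which
we also denote by $z^m$, a positive crossing acts by
\begin{multline}\label{R}
 \check R(z^{m_1}\otimes z^{m_2})=\sum_{n=0}^{m_1}
 q^{(\lambda_1-2m_1')(\lambda_2-2m_2')/4}\,v^{n(n-1)/2}\,
 \frac{[m_1]!}{[n]!\,[m_1-n]!}\\
 \times\prod_{j=0}^{n-1}
 \bigl(v^{\lambda_2-m_2-j}-v^{-\lambda_2+m_2+j}\bigr)\;
 z^{m_2'}\otimes z^{m_1'},
\end{multline}
where $m_1'=m_1-n$ and $m_2'=m_2+n$; see \cite[\S XVII.4]{Ka}. Let $R(b)$ be
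the product of the operators $\check R^{\pm1}$ along $b$. The colored Jones
polynomial of the closure is
\[
 J_\gamma=q^{-\fsl}\Tr\bigl(q^{H/2}R(b)\bigr),\qquad
 \fsl=\tfrac14\sum_il_{ii}(\gamma_i^2-1).
\]
It is an invariant of the unoriented colored link~\cite{KM}.

\subsubsection{KZ equation}

Put an $\mathfrak{sl}_2$-module on each strand, the same one along each
component, and let $\Omega_{sr}=X_sY_r+Y_sX_r+\frac12H_sH_r$. Realize $b$ by
the motion of distinct points $w_s(\theta)\in\CC$, $0\le\theta\le1$, and
solve the equation
\begin{equation}\label{KZ}
 d\Psi=\frac1{2\pi\sqrt{-1}}\sum_{s<r}\e\,\Omega_{sr}\,
 d\log(w_s-w_r)\;\Psi,\qquad\Psi(0)=1,
\end{equation}
in power series in $\e$. The holonomy of $b$ is $Z(b)=\pi_b\Psi(1)$, where
$\pi_b$ permutes the tensor factors as $b$ permutes the strands. It depends
only on the braid, is multiplicative, and commutes with $\mathfrak{sl}_2$.

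\begin{theorem}[Drinfeld and Kohno {\cite{Dr,Ko1}, \cite[\S XIX.4]{Ka}}]
\label{DK}
On a tensor product of finite-dimensional modules $V_{\gamma_s}$, the
operators $Z(b)$ and $R(b)$ are conjugate by a $\CC[[\e]]$-linear
automorphism that commutes with $H$.
\end{theorem}

\subsection{Results}

For a non-degenerate link $\cL$ and a sequence $P=(P_n)_{n\ge0}$ we write
\[
 \Sigma(P)=\sum_{n\ge0}P_nh^n\quad\text{if }L=0,\qquad
 \Sigma(P)=\frac1{h\nabla}\sum_{n\ge0}\frac{P_n}{\delta^{2n}}\,h^n
 \quad\text{if }L\ge1.
\]

\begin{mt}[Rozansky~\cite{R2}]
Let $\cL$ range over non-degenerate oriented links, and $\cL'$ over
unoriented links disjoint from $\cL$ and colored by positive integers
$\beta$. There is exactly one family of isotopy invariants
$P_n=P_{\beta;n}(\cL,\cL';t)\in\ZZ[\frac12,t^{\pm1/2}]$ for which the series
$\cJ_\beta(\cL,\cL';t)=\Sigma(P)$ have the following three properties.
\begin{itemize}
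\item[(1)] $\cJ_\beta(\varnothing,\cL')$ is the expansion of
$J_\beta(\cL')$ in powers of $h$.
\item[(2)] Deleting a component of $\cL'$ of color $1$ does not change
$\cJ$.
\item[(3)] If $i\in\cL$ is removable, then for every positive integer
$\beta_i$
\[
 \cJ_{\beta_i,\beta}(\cL_{(i)},\cL_i\cup\cL')=
 \begin{cases}
 \displaystyle\sum_{\mu=\pm1}\mu\,\tau_i^{\mu\beta_i/2}\,
 \cJ_\beta(\cL,\cL')\big|_{t_i=q^{\mu\beta_i}}&\text{if }L\ge2,\\[3ex]
 \cJ_\beta(\cL,\cL')\big|_{t_i=q^{\beta_i}}&\text{if }L=1.
 \end{cases}
\]
\end{itemize}
This family also has the following properties.
\begin{itemize}
\item[(4)] $\displaystyle P_0=\prod_{j\in\cL'}
\frac{\tau_j^{\beta_j/2}-\tau_j^{-\beta_j/2}}{\tau_j^{1/2}-\tau_j^{-1/2}}$,
where a factor with $\tau_j=1$ means $\beta_j$.
\item[(5)] $P_n(t^{-1})=P_n(t)$, and reversing $\cL_i$ replaces $t_i$ by
$t_i^{-1}$ in $P_n$.
\item[(6)] $P_n=\sum_mp_{m;n}(\beta)(t-1)^m$, where $p_{m;n}\in\QQ[\beta]$
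is odd in each $\beta_j$. Its total degree is at most $|m|+2n+L'$ if
$L\le1$, and at most $|m|+4n+L'$ if $L\ge2$.
\item[(7)] For any orientation of $\cL'$ we have
$\cJ=q^\phi\,\Phi\,\Sigma(P')$ with $P'_n\in\ZZ[t^{\pm1}]$, where
$\Phi=\prod_{j\in\cL'}\tau_j^{(\beta_j-1)/2}$ and
\[
 2\phi=L+\sum_{i<j\in\cL}l_{ij}
 +\sum_{i<j\in\cL'}l_{ij}(\beta_i-1)(\beta_j-1)
 -\sum_{j\in\cL'}(\beta_j-1)\Bigl(1+\sum_{i\in\cL}l_{ij}\Bigr).
\]
\end{itemize}
\end{mt}

\begin{remark}
By oddness, (6) bounds the degree in each single $\beta_j$ by $|m|+2n+1$ and
$|m|+4n+1$ respectively. These are the bounds of~\cite{R2}. They must be
read for one variable at a time, since $p_{0;0}=\prod\beta_j$. If $\cJ$ is
extended to all integer colors as an odd function, then (7) persists,
because $\beta_j\mapsto-\beta_j$ changes $q^\phi\Phi$ by a monomial in $q$
and $t$.
\end{remark}

\subsection{A quick recipe for the invariant}

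Put $M_{\alpha_i}$ on the strands of $\cL\neq\varnothing$ and $V_{\beta_j}$
on those of $\cL'$, and let $t_i=q^{\alpha_i}$. Let $G(x)$ be the trace of
the KZ holonomy on the highest weight vectors, with the weight recorded by
$x$ and the normalization~\eqref{G} below. Each coefficient of $G$ in its
expansion in $h$ is a rational function of $x^{1/2}$ and $t^{1/2}$, and the
invariant is
\begin{equation}\label{def}
 \cJ_b=\frac{T^{1/2}\,G(q^{-1})-T^{-1/2}\,G(q)}{q^{1/2}-q^{-1/2}} .
\end{equation}
For example, let $\cL$ be the positive Hopf link on two strands and
$\cL'=\varnothing$. The spaces of highest weight vectors are lines, and
$G(x)=(qx/T)^{1/2}\sum_{k\ge0}(x/T)^kq^{k(k+1)}$. The numerator
of~\eqref{def} telescopes to $1$. Property (3) then gives the familiar value
$[\alpha_1\alpha_2]$ of the Jones polynomial.

\section{Calculating the invariant}

Throughout this section $b$ is a fixed braid with closure $\cL\cup\cL'$.

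\subsection{Preliminary calculations}

\subsubsection{The graded trace}

Put $M_{\alpha_i}$, $\alpha_i\in\CC$, on the strands of $\cL$ and
$V_{\beta_j}$ on the strands of $\cL'$. We let $\gamma$ stand for either
kind of color, and keep the notation $\lambda=\gamma-1$. The tensor product
is $\bV=\CC[z_1,\dots,z_N]\otimes V'$, where $V'$ comes from $\cL'$. Let
$\Lambda=\sum_iN_i\lambda_i$, summed over all components, and let $\bV_k$ be
the finite-dimensional subspace of weight $\Lambda-2k$. Define
\[
 \hZ=q^{-\fsl-\lk}\,Z(b),\qquad
 \lk=\tfrac12\sum_{i<j\in\cL}l_{ij}\alpha_i\alpha_j,
\]
and
\begin{equation}\label{G}
\begin{split}
 G(x)&=x^{\frac12\sum_{i\in\cL}N_i\alpha_i}\,(x^{-1/2}-x^{1/2})\,
 \Tr_{\bV}\bigl(x^{-H/2}\hZ\bigr)\\
 &=x^\nu(1-x)\sum_{k\ge0}x^k\Tr(\hZ\,|\,\bV_k),
\end{split}
\end{equation}
where $2\nu=N-1-\sum_{j\in\cL'}N_j\lambda_j$. The function $G$ is unchanged
by conjugation of $b$.

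Set $a_i=\e\alpha_i$. By~\eqref{verma}, for two strands of $\cL$
\begin{equation}\label{om1}
\begin{split}
 \e\Omega_{sr}-\tfrac\e2\alpha_s\alpha_r
 ={}&(z_s-z_r)(a_s\partial_r-a_r\partial_s)-\tfrac12(a_s+a_r)\\
 &+\e\bigl\{\tfrac12+(z_s-z_r)(\partial_s-\partial_r)
 -(z_s-z_r)^2\partial_s\partial_r\bigr\},
\end{split}
\end{equation}
and for a strand $s$ of $\cL$ and a strand $r$ of $\cL'$
\begin{equation}\label{om2}
 \e\Omega_{sr}=a_s\bigl(\tfrac12H_r+z_sX_r\bigr)
 +\e\bigl\{\partial_sY_r-z_s(1+z_s\partial_s)X_r
 -(\tfrac12+z_s\partial_s)H_r\bigr\}.
\end{equation}
Summing over the unordered pairs of strands that belong to components $i$
and $j$, we have
\begin{equation}\label{wind}
 \frac1{2\pi\sqrt{-1}}\int\sum d\log(w_s-w_r)=
 \begin{cases}l_{ij}&\text{if }i\ne j,\\ l_{ii}/2&\text{if }i=j.\end{cases}
\end{equation}
Hence $\hZ$ is the holonomy of~\eqref{KZ} with the scalars
$\frac\e2\alpha_s\alpha_r$ omitted, multiplied by the \emph{framing factor}
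$\prod_{i\in\cL}q^{l_{ii}/4}\prod_{j\in\cL'}q^{-l_{jj}(\beta_j^2-1)/4}$. In
particular, $\hZ$ is a power series in $a$ and $\e$, which we now treat as
independent variables. Such a series is determined by its values at
$a=\e\alpha$ for all large integers $\alpha_i$.

\subsubsection{Verma module resolution}

\begin{lemma}\label{res}
Deleting a component of $\cL'$ of color $1$ does not change $G$. For any
$i\in\cL$ and any positive integer $\beta_i$,
\begin{equation}\label{Gres}
 G_{\beta_i,\beta}(\cL_{(i)},\cL_i\cup\cL';x)=
 \sum_{\mu=\pm1}\mu\,\bigl(\tau_ix^{-N_i}\bigr)^{\mu\beta_i/2}\,
 G_\beta(\cL,\cL';x)\big|_{t_i=q^{\mu\beta_i}} .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\Omega_{sr}=0$ if one of the two modules is
$V_1$. For the second, put $\alpha_i=\beta_i$. The operator $\Psi(1)$ acts
through the enveloping algebras of the factors, so it preserves the
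submodule $V_{\beta_i}\subset M_{\beta_i}$ on each strand of $\cL_i$. The
operator $\pi_b$ permutes these strands cyclically. Therefore a monomial
basis vector contributes to the trace only if all or none of its factors on
$\cL_i$ lie in $V_{\beta_i}$. It follows that the trace with $M_{\beta_i}$
on $\cL_i$ is the sum of the traces with $V_{\beta_i}$ and with
$M_{-\beta_i}$. It remains to compare the prefactors in~\eqref{G}: $\fsl$ is
even in $\alpha_i$, and $\cL_i$ contributes $\tau_i^{\alpha_i/2}$ to
$q^{\lk}$.
\end{proof}

\subsubsection{Rescaling the $R$-matrix}

Put
\[
 \psi=\tfrac14\sum_{i,j}l_{ij}\lambda_i\lambda_j-\fsl-\lk
 =\tfrac12\sum_{i<j}l_{ij}\lambda_i\lambda_j
 -\tfrac12\sum_il_{ii}\lambda_i-\lk,
\]
where the sums run over all components. The terms quadratic in $\alpha$
cancel, so $q^\psi$ is a monomial in $t^{1/2}$ and $q^{1/2}$. Since every
$N_i-l_{ii}$ is odd,
\begin{equation}\label{parity}
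 q^{\psi+\Lambda/2}=q^\phi\,\Phi\,\Theta\times
 (\text{a monomial in $t$ and $q$}),\qquad
 \Theta=\prod_{i\in\cL}(t_i\tau_i)^{1/2}.
\end{equation}

\begin{lemma}\label{int}
The characteristic polynomial of $q^{-\psi}\hZ$ on $\bV_k$ has coefficients
in $\ZZ[t^{\pm1},q^{\pm1}]$. If $\cL'=\varnothing$, $k=1$ and $q=1$, it is
the characteristic polynomial of $B$.
\end{lemma}

\begin{proof}
It suffices to consider integers $\alpha_i>k$. Then $\bV_k$ lies in the
tensor product of the finite-dimensional submodules. By Theorem~\ref{DK}, we
may replace $q^{-\psi}\hZ$ by the product of the operators
$(q^{-\lambda_1\lambda_2/4}\check R)^{\pm1}$. The $n$-th coefficient
in~\eqref{R}, divided by $q^{\lambda_1\lambda_2/4}$, lies in
$v^p\,\ZZ[q^{\pm1},q^{\pm\lambda_1},q^{\pm\lambda_2}]$, where
\begin{align*}
 p&=\lambda_1m_2'+\lambda_2m_1'+n(m_1-n)+n(\lambda_2-m_2)\\
  &=m_1(\lambda_2+m_2)+m_2'(\lambda_1+m_1')-2m_1m_2 .
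\end{align*}
At each level of the braid, number the strands from left to right and
multiply the basis vector $\bigotimes_sz^{m_s}$ by $v^\kappa$, where
\[
 \kappa=\sum_{s<r}m_s(\lambda_r+m_r)+2\sum_sm_s\lambda_s .
\]
A crossing changes $\kappa$ by $p$, up to an even combination of
$1,\lambda_1,\lambda_2$. So in the new basis the entries of
$q^{-\lambda_1\lambda_2/4}\check R$ are Laurent polynomials in $q$,
$q^{\lambda_1}$, $q^{\lambda_2}$ over $\ZZ$, which do not otherwise depend on
the colors. The same holds for the inverse, because up to the flip the
matrix is triangular with monomials on the diagonal. For $k=1$ the matrix
is~\eqref{block} with $q^\lambda=t/q$ in place of $t$.
\end{proof}

\subsection{Expansion of the graded trace in powers of $h$}

\subsubsection{Highest weight vectors}

Let $L\ge1$. We use the coordinates $y=(z_1+\dots+z_N)/N$ and
$\zeta=(\zeta_1,\dots,\zeta_{N-1})$, where $\zeta$ is a basis of the span of
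the differences $z_s-z_r$. If $X'$ is the action of $X$ on $V'$, then on
$\bV$
\[
 X=\partial_y+X'=e^{-yX'}\,\partial_y\,e^{yX'} .
\]
Hence $X$ maps $\bV_k$ onto $\bV_{k-1}$, and setting $y=0$ identifies
$W=\ker X$ with $\CC[\zeta]\otimes V'$. Since $\hZ$ commutes with $X$, the
factor $1-x$ in~\eqref{G} amounts to restricting the trace to $W$:
\begin{equation}\label{GW}
 G(x)=x^{(N-1)/2}\,
 \Tr_W\bigl((x^{\deg_\zeta}\otimes x^{-H/2})\,\hZ\bigr).
\end{equation}

Let $U$ be the enveloping algebra of $\mathfrak{sl}_2$. Consider polynomial
differential operators in $\zeta$ with coefficients in $U^{\otimes N'}$.
Such an operator has an \emph{order} in $\partial_\zeta$ and a total
Poincar\'e--Birkhoff--Witt \emph{degree} in $U^{\otimes N'}$. Let $\cA$ be
the set of series of such operators of the form
\[
 \sum_{m,n}a^mh^nD_{m,n},\qquad
 \operatorname{ord}D_{m,n}\le2n,\quad\deg D_{m,n}\le|m|+2n .
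\]
This is an algebra, and it is preserved by linear changes of $\zeta$ over
$\CC[[a]]$. For a matrix $C$ let $S(C)$ be the substitution
$p(\zeta)\mapsto p(C\zeta)$. Let $\pi'$ be the action of $\pi_b$ on $V'$.

\begin{lemma}\label{dyson}
On $W$ we have $\hZ=\pi'\,S(A)\,D$, where $D\in\cA$ does not depend on
$\beta$, and $A$ is a matrix over $\CC[[a]]$ with $\det(1-xA)=\chi(x)$.
Moreover,
\begin{equation}\label{lead}
 G(x)|_{h=0}=\frac{c\,x^{(N-1)/2}}{\chi(x)}
 \prod_{j\in\cL'}\Tr_{V_{\beta_j}}\bigl((x^{-N_j}\tau_j)^{H/2}\bigr),
\end{equation}
where $c$ is a monomial in $t^{1/2}$ that does not depend on $\cL'$.
\end{lemma}

\begin{proof}
The operators $\Omega_{sr}$ preserve $W$, and $\partial_y$ agrees with $-X'$
on $W$. To find their action on $\CC[\zeta]\otimes V'$, write $y$ on the
left and $\partial_y$ on the right, and then replace $y$ by $0$ and
$\partial_y$ by $-X'$. The first term of~\eqref{om1} becomes a linear vector
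field in $\zeta$ plus the term $\frac1N(a_r-a_s)(z_s-z_r)X'$. Apart from this
vector field, the coefficients of the $a_i$ in~\eqref{om1} and~\eqref{om2}
have order $0$ and degree at most $1$. The coefficients of $\e$ are at most
quadratic in the symbols $\partial,X,Y,H$, so they have order and degree at
most $2$. The same is true of $\Omega_{sr}$ for two strands of $\cL'$. Thus,
on $W$ and with the scalars $\frac\e2\alpha_s\alpha_r$ omitted,
equation~\eqref{KZ} reads
\[
 \dot\Psi=\bigl(\xi(\theta)+\eta(\theta)\bigr)\Psi .
\]
Here $\xi$ is a linear vector field that involves only $a$ and the strands
of $\cL$, and $\eta\in\cA$ vanishes at $a=h=0$.

The solution of $\dot\Psi_0=\xi\Psi_0$, $\Psi_0(0)=1$, is a linear
substitution. Therefore $\tilde\eta=\Psi_0^{-1}\eta\Psi_0$ lies in $\cA$, and
so does
\[
 \Psi_0(1)^{-1}\Psi(1)=\sum_{k\ge0}\
 \int_{1>\theta_1>\dots>\theta_k>0}
 \tilde\eta(\theta_1)\cdots\tilde\eta(\theta_k)\,d\theta_1\cdots d\theta_k .
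\]
The framing factor also lies in $\cA$, because $(\beta_j^2-1)/2$ is the
action of the quadratic Casimir element. Finally, $\pi_b$ fixes $y$ and acts
linearly on $\zeta$, so $\pi_b\Psi_0(1)=\pi'S(A)$ for a matrix $A$ that does
not depend on $\cL'$. This proves the factorization.

Now set $h=0$. Each term of $\eta$ is then a scalar, or a multiple of some
$H_r$, or contains some $X_r$. The terms of the last kind raise the weight
in $V'$, which the other terms and $\pi_b$ preserve. So they do not affect
the trace. The scalars and the $H_r$ commute with $\xi$ and with each other,
and they are integrated by~\eqref{wind}; the scalars give $c$. MacMahon's
formula
\begin{equation}\label{mac}
 \Tr_{\CC[\zeta]}\bigl(x^{\deg_\zeta}S(C)\bigr)=\det(1-xC)^{-1}
\end{equation}
now yields~\eqref{lead} with $\det(1-xA)$ in place of $\chi(x)$.

To identify the determinant, take $\cL'=\varnothing$ and $h=0$. Then
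$q^{-\psi}\hZ$ acts as $S(A)$ on $W\cap\bV_1$, and as $1$ on the quotient
$\bV_1/(W\cap\bV_1)\cong\bV_0$. By Lemma~\ref{int},
$\det(1-xB)=(1-x)\det(1-xA)$.
\end{proof}

\subsubsection{Calculating the traces}

\begin{proposition}\label{rat}
Let $L\ge1$. Then
\begin{equation}\label{G1}
 G(x)=x^{(N-1)/2}\sum_{m,n}\frac{a^mh^n}{\chi(x)^{2n+1}}
 \Tr_{V'}\bigl(x^{-H/2}\pi'\,u_{m,n}(x)\bigr),
\end{equation}
where $u_{m,n}(x)$ is a polynomial in $x$ of degree at most $(2n+1)(N-1)$,
whose coefficients are elements of $U^{\otimes N'}$ of degree at most
$|m|+2n$ and do not depend on $\beta$. Also
\begin{equation}\label{G2}
 G(x)=q^\psi x^\nu\sum_n\frac{g_n(x)}{\chi(x)^{2n+1}}\,h^n,
 \qquad g_n\in\ZZ[t^{\pm1}][x].
\end{equation}
\end{proposition}

\begin{proof}
Insert Lemma~\ref{dyson} into~\eqref{GW}. The operator $S(A)D_{m,n}$ is a
finite linear combination over $\CC[[a]]$ of operators
$\zeta^IS(A)\partial_\zeta^{I'}\otimes u$ with $|I'|\le2n$ and
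$\deg u\le|m|+2n$. Only those with $|I|=|I'|$ contribute to the trace. By
the chain rule,
\[
 \frac{\partial}{\partial C_{ij}}S(C)=\zeta_j\,S(C)\,\partial_{\zeta_i}.
\]
So if $|I|=|I'|=d$, then $\zeta^IS(C)\partial_\zeta^{I'}$ is a $d$-th partial
derivative of $S(C)$ in the entries of $C$. Its graded trace is the same
derivative of~\eqref{mac}. At $C=A$ this is a polynomial in $x$ of degree at
most $(d+1)(N-1)$, divided by $\chi(x)^{d+1}$. Since $d\le2n$, we
obtain~\eqref{G1}.

By~\eqref{G1}, the function $g_n$ defined by~\eqref{G2} involves only
finitely many powers of $x$. By~\eqref{G} and Lemma~\ref{int}, it lies in
$\ZZ[t^{\pm1}][[x]]$. Hence it lies in $\ZZ[t^{\pm1}][x]$.
\end{proof}

\begin{lemma}\label{poly}
If $u\in U^{\otimes N'}$ has degree at most $d$, then $\Tr_{V'}(\pi'u)$ is a
polynomial in $\beta$ of total degree at most $d+L'$, odd in each $\beta_j$.
\end{lemma}

\begin{proof}
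For $u=\bigotimes u_s$ the trace is a product over the components $j\in\cL'$.
Each factor is the trace on $V_{\beta_j}$ of the product of the $u_s$ along
that component. Averaging over $SU(2)$ does not change this trace, and it
turns an element of $U$ of degree at most $d_j$ into a polynomial of degree
at most $d_j/2$ in the Casimir element. The trace of such a polynomial is
$\beta_j$ times its value at $(\beta_j^2-1)/2$.
\end{proof}

\subsection{Removal of the parameter}

For $L=0$ let $\cJ_b$ be the expansion of $J_\beta(\cL')$. If $\cL$ is
non-empty and non-degenerate, then $\chi(1)\not\equiv0$ by~\eqref{burau}. So
we may put $x=q^{\pm1}$ in~\eqref{G2} and define $\cJ_b$ by~\eqref{def}.

\begin{proposition}\label{form}
If $\cL$ is non-empty and non-degenerate, then
\begin{equation}\label{Q}
 h\cJ_b=\sum_n\frac{Q_n\,h^n}{\chi(1)^{2n+1}}
 =q^\phi\,\Phi\,\Theta\sum_n\frac{Q'_n\,h^n}{\chi(1)^{2n+1}},
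 \qquad Q'_n\in\ZZ[t^{\pm1}].
\end{equation}
The coefficient of $a^m$ in $Q_n$ is a polynomial in $\beta$ of total degree
at most $|m|+2n+L'$, odd in each $\beta_j$.
\end{proposition}

\begin{proof}
When we put $x=q^{\pm1}$, each additional power of $h$ raises the exponent
of $\chi(1)$ by at most one. It also raises the degree in $U^{\otimes N'}$ by
at most one, through the factor $x^{-H/2}$. So~\eqref{G1} and
Lemma~\ref{poly} give the claims about $Q_n$. If $g(x)$ denotes the sum
in~\eqref{G2}, then
$h\cJ_b=q^{\psi+\Lambda/2}\bigl(q\,g(q^{-1})-q^{-\Lambda}g(q)\bigr)$. The
claim about $Q'_n$ now follows from~\eqref{parity}.
\end{proof}

\begin{lemma}\label{sep}
Let $\Bbbk$ be a field of characteristic zero, and let
$\rho\in\Bbbk^\times$ satisfy $\rho^2\ne1$. Let $F(t)$ be a Laurent series
in $h$ whose coefficients lie in $\Bbbk(t^{1/2})$ and are regular at $t=1$.
Then $F=0$ if either of the identities
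\[
 F(q^\beta)=0,\qquad\rho^\beta F(q^\beta)=\rho^{-\beta}F(q^{-\beta})
\]
holds for all positive integers $\beta$.
\end{lemma}

\begin{proof}
Write $F(e^a)=\sum c_{m,n}a^m\e^n$. The coefficient of $\e^k$ in
$F(q^\beta)$ is the polynomial $\sum_mc_{m,k-m}\beta^m$. The sequences
$\beta^m\rho^\beta$ and $\beta^m\rho^{-\beta}$, $m\ge0$, are linearly
independent. So in both cases all $c_{m,n}$ vanish.
\end{proof}

\begin{proposition}\label{axioms}
The series $\cJ_b$ satisfy (1)--(3), where components are deleted, or moved
from $\cL$ to $\cL'$, within the braid $b$. If $L=1$, then
$\cJ_b(t^{-1})=-\cJ_b(t)$.
\end{proposition}

\begin{proof}
Property (1) is the definition, and (2) follows from Lemma~\ref{res} and
Theorem~\ref{DK}. Let $i$ be removable. Then $\chi(1)|_{t_i=1}\not\equiv0$ by
\eqref{torres} and~\eqref{burau}. So the coefficients of $G$ are regular at
$x=t_i=1$, and the substitutions $x=q^{\mp1}$ and $t_i=q^{\mu\beta_i}$ are
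defined and commute. At each order in $h$, \eqref{Gres} is an identity of
rational functions, and we may put $x=q^{\mp1}$ in it. The factor
$x^{-\mu N_i\beta_i/2}$ then becomes $t_i^{\pm N_i/2}$, which is the
contribution of $\cL_i$ to $T^{\pm1/2}$. For $L\ge2$ this is (3).

Let $L=1$, and denote the left side of~\eqref{Gres} by $G_0(x)$. All its
modules are finite-dimensional, and $\hZ$ commutes with the Weyl element of
$SL_2$. Hence $G_0(x)+G_0(x^{-1})=0$, which by~\eqref{Gres} means that
\[
 \sum_{\mu=\pm1}\mu\,x^{-\mu N\beta_i/2}
 \bigl(G(x;t)-G(x^{-1};t^{-1})\bigr)\big|_{t=q^{\mu\beta_i}}=0 .
\]
Lemma~\ref{sep} with $\rho=x^{-N/2}$ gives $G(x^{-1};t^{-1})=G(x;t)$.
Therefore~\eqref{def} is odd under $t\mapsto t^{-1}$, and at $t=q^{\beta_i}$
it equals $G_0(q^{-1})/(q^{1/2}-q^{-1/2})$. By Theorem~\ref{DK}, this is the
colored Jones polynomial of $\cL\cup\cL'$.
\end{proof}

\section{Uniqueness arguments}

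\subsection{Proof of Main Theorem}

Fix an oriented link $\cK$, and consider the pairs $(\cL,\cL')$ of disjoint
sublinks of $\cK$ with $\cL$ non-degenerate and $\cL'$ colored. A
\emph{system} on $\cK$ assigns to each such pair a Laurent series in $h$
with coefficients in $\QQ(t^{1/2})$. We require that the coefficients be
regular at $t_i=1$ for each removable $i$, and that (1)--(3) hold. Any family
as in Main Theorem gives a system on every link. By
Proposition~\ref{axioms}, a braid gives a system on its closure.

\begin{theorem}[Uniqueness Theorem]\label{uniq}
Suppose that $\cK$ has a component $\cL_0$, not in $\cL\cup\cL'$, whose
linking number with every component of $\cL$ is non-zero. Then all systems on
$\cK$ take the same value at $(\cL,\cL')$.
\end{theorem}

\begin{corollary}\label{inv}
Let $\cL$ be non-degenerate. Let the closures of $b$ and $\tilde b$ both be
isotopic to $\cL\cup\cL'$, possibly with different orientations. Choose signs
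$\sigma_i$ that take one value on the components where the orientations
agree, and the opposite value on the others. Then
\[
 \cJ_b(t)=\Bigl(\prod_{i\in\cL}\sigma_i\Bigr)\,\cJ_{\tilde b}(t^\sigma),
 \qquad t^\sigma=(t_i^{\sigma_i})_{i\in\cL}.
\]
\end{corollary}

We prove these two statements in the next subsection, and first deduce Main
Theorem from them.

\begin{proof}[Proof of Main Theorem]
A knot $\cL_0$ as in Theorem~\ref{uniq} can be added to any pair
$(\cL,\cL')$, so at most one family exists. By Corollary~\ref{inv}, the
series $\cJ=\cJ_b$ depends neither on $b$ nor on the orientation of $\cL'$.
It satisfies (1)--(3) by Proposition~\ref{axioms}. Define rational functions
$P_n$ and $P'_n$ by $\cJ=\Sigma(P)=q^\phi\Phi\,\Sigma(P')$. It remains to
prove (4)--(7). Indeed, (7) implies $P_n\in\ZZ[\frac12,t^{\pm1/2}]$, because
$q^{1/2}\in\ZZ[\frac12][[h]]$.

If $L=0$, then $\cJ=\Tr_{V'}(q^{H/2}\hZ)$. By~\eqref{KZ}, the coefficient of
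$h^n$ is $\Tr_{V'}(\pi'u_n)$ with $\deg u_n\le2n$ and $u_0=1$. This gives
(4), and Lemma~\ref{poly} gives (6). Lemma~\ref{int} and~\eqref{parity} give
(7), while (5) is vacuous. From now on $L\ge1$.

\smallskip\noindent\emph{Property (5).}
Apply Corollary~\ref{inv} with $\tilde b=b$ and all signs equal to $-1$, and
then to a link with one component reversed. We see that $\cJ$ has the same
two symmetries as $\nabla$, and (5) follows. For $L=1$ we also note that all
coefficients of $\cJ$ vanish at $t=1$, since they are odd and regular there.

\smallskip\noindent\emph{Property (4).}
By \eqref{def}, \eqref{lead} and~\eqref{burau}, $P_0$ is the product in (4)
multiplied by a factor $\omega(\cL)\doteq1$ that does not depend on $\cL'$.
Take $\cL'=\varnothing$. Then (5) forces $\omega=\pm1$. For a knot we have
$\cJ|_{t=q}=\omega+O(h)$ by the vanishing just noted, and $\cJ|_{t=q}=1$ by
(1)--(3). So $\omega=1$ for knots. Now let $L\ge2$ and let $i$ be removable.
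Put $\beta_i=1$ in (3), use (2), and compare the coefficients of $h^{-1}$
with~\eqref{torres}. The result is $\omega(\cL_{(i)})=\omega(\cL)$. Choose
$\cL_0$ as in Theorem~\ref{uniq}. From $\cL_0\cup\cL$ we can remove either
$\cL_0$, or the components of $\cL$ one after another. Hence
$\omega(\cL)=\omega(\cL_0\cup\cL)=\omega(\cL_0)=1$.

\smallskip\noindent\emph{Property (7).}
By~\eqref{Q},
\[
 P'_n=\frac{\Theta\nabla}{\chi(1)}
 \Bigl(\frac{\delta}{\chi(1)}\Bigr)^{2n}Q'_n .
\]
By~\eqref{burau}, $(T-1)\Theta\nabla/\chi(1)$ is a signed monomial in
$t^{1/2}$ that does not depend on $\cL'$. Its exponents are integers, since
$P'_0=1$ for $\cL'=\varnothing$. Put $E=T-1$ if $L\ge2$ and $E=(T-1)/(t-1)$
if $L=1$. Then $\chi(1)\doteq E\delta$, and therefore
\[
 (T-1)\,E^{2n}P'_n\in\ZZ[t^{\pm1}].
\]
A Markov stabilization of $b$ on a strand of $\cL_1$ does not change $P'_n$,
but it replaces $T$ by $t_1T$. The new $E$ is coprime to the old one in the
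unique factorization domain $\ZZ[t^{\pm1}]$. Indeed, for $L\ge2$ a common
divisor divides the prime $t_1-1$, which does not divide $T-1$. For $L=1$ the
new $E$ equals $tE+1$. Hence $P'_n\in\ZZ[t^{\pm1}]$ if $L\ge2$, and
$(t-1)P'_n\in\ZZ[t^{\pm1}]$ if $L=1$. In the latter case $P'_n$ has no pole
at $t=1$, because the coefficients of $\cJ$ vanish there. So again
$P'_n\in\ZZ[t^{\pm1}]$.

\smallskip\noindent\emph{Property (6).}
Put $\ell=\sum_{i\in\cL}N_ia_i$, so that $T=e^\ell$. Let $d=1$ if $L=1$ and
$d=2n+1$ if $L\ge2$. By \eqref{Q} and~\eqref{burau}, $\ell^dP_n$ is $Q_n$
multiplied by a unit of $\CC[[a]]$ that does not depend on $\beta$.
Multiplication by $\ell^d$ is an injective linear map from forms of degree
$k$ to forms of degree $k+d$. Applying a left inverse and using
Proposition~\ref{form}, we find that the coefficient of $a^m$ in $P_n$ is a
polynomial in $\beta$, odd in each $\beta_j$, of degree at most
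$|m|+2n+d+L'$.

By (5), this coefficient vanishes unless $|m|$ is even. By oddness, its
degree has the parity of $L'$. Since $d$ is odd, the bound improves by one,
which gives $|m|+2n+L'$ for $L=1$ and $|m|+4n+L'$ for $L\ge2$. The bounds
persist in the variables $t-1$, because $a^m$ equals $(t-1)^m$ plus terms of
higher order. Finally, $p_{m;n}$ has rational coefficients, because its
values at positive integers are rational.
\end{proof}

\subsection{Proof of Uniqueness Theorem and its corollary}

\begin{proof}[Proof of Theorem~\ref{uniq}]
The difference $F$ of two systems satisfies (2) and (3), and it vanishes when
the first link is empty. So we may assume that $L\ge1$. Put
$\cK_r=\cL_0\cup\dots\cup\cL_r$ for $0\le r\le L$, and
$\cK_{-1}=\varnothing$. For $r\geq1$ we have $l_{0r}\ne0$, so~\eqref{torres}
shows by induction that $\cK_r$ is non-degenerate and that $\cL_r$ is
removable in it. If $F(\cK_{r-1},\,\cdot\,)$ vanishes for all colored second
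links, then (3) and Lemma~\ref{sep} show that $F(\cK_r,\,\cdot\,)$ does too.
Here we use the first identity of the lemma for $r=0$, and the second one,
with $\rho=\tau_r^{1/2}$, for $r\geq1$. Thus $F(\cL_0\cup\cL,\cL')=0$. The
component $\cL_0$ is removable in $\cL_0\cup\cL$, so (3) with $\beta_0=1$
and (2) give $F(\cL,\cL')=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{inv}]
Add an oriented knot $\cL_0$ as in Theorem~\ref{uniq}. Alexander's braiding
procedure~\cite{Al} moves only those arcs that do not already run forward
around the axis. So each of $b$ and $\tilde b$ extends, up to conjugation, to
a braid for $\cK=\cL_0\cup\cL\cup\cL'$. Both extensions induce the chosen
orientation of $\cL_0$, which fixes $\sigma_0$. The first extension gives a
system on $\cK$.

Take the series of the second extension, substitute $t\mapsto t^\sigma$, and
multiply each series by the product of the $\sigma_i$ over its first link.
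We claim that this is also a system on $\cK$. Property (1) holds because $J$
does not depend on orientations, and (2) is clear. The linking numbers of the
second extension are $\sigma_i\sigma_jl_{ij}$, so its $\tau_i$ becomes
$\tau_i^{\sigma_i}$ after the substitution. If the first link has at least
two components, (3) follows on replacing $\mu$ by $\sigma_i\mu$. If it has
one, (3) follows from the oddness in Proposition~\ref{axioms}. By
Theorem~\ref{uniq}, the two systems agree at $(\cL,\cL')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J.~W.~Alexander, \emph{A lemma on systems of knotted curves},
Proc. Nat. Acad. Sci. USA \textbf{9} (1923) 93--95.

\bibitem{BG} D.~Bar-Natan, S.~Garoufalidis, \emph{On the
Melvin--Morton--Rozansky conjecture}, Invent. Math. \textbf{125} (1996)
103--133.

\bibitem{BV} D.~Bar-Natan, R.~van der Veen, \emph{A perturbed-Alexander
invariant}, Quantum Topol. \textbf{15} (2024) 449--472.

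\bibitem{Bo} B.~Bosch, \emph{The large-color expansion derived from the
universal invariant}, arXiv:2411.11569.

\bibitem{Dr} V.~G.~Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J.
\textbf{1} (1990) 1419--1457.

\bibitem{FZ} H.~Fang, T.~Zhou, \emph{Nonsymmetric Newton interpolation and
relative Habiro lifts of type-$A$ knot invariants}, arXiv:2611.35491.

\bibitem{Ha} R.~Hartley, \emph{The Conway potential function for links},
Comment. Math. Helv. \textbf{58} (1983) 365--378.

\bibitem{It} T.~Ito, \emph{Topological formula of the loop expansion of the
colored Jones polynomials}, arXiv:1411.5418.

\bibitem{Ka} C.~Kassel, \emph{Quantum groups}, Graduate Texts in Mathematics
\textbf{155}, Springer, 1995.

\bibitem{KM} R.~Kirby, P.~Melvin, \emph{The 3-manifold invariants of Witten
and Reshetikhin--Turaev for $sl(2,\CC)$}, Invent. Math. \textbf{105} (1991)
473--545.

\bibitem{Ko1} T.~Kohno, \emph{Monodromy representations of braid groups and
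Yang--Baxter equations}, Ann. Inst. Fourier \textbf{37}, no.~4 (1987)
139--160.

\bibitem{Ko2} T.~Kohno, \emph{Quantum and homological representations of
braid groups}, in: Configuration spaces, Edizioni della Normale, Pisa, 2012.

\bibitem{Kr} A.~Kricker, \emph{The lines of the Kontsevich integral and
Rozansky's rationality conjecture}, arXiv:math/0005284.

\bibitem{MM} P.~Melvin, H.~Morton, \emph{The coloured Jones function},
Commun. Math. Phys. \textbf{169} (1995) 501--520.

\bibitem{Mo} H.~Morton, \emph{The multivariable Alexander polynomial for a
closed braid}, Contemp. Math. \textbf{233} (1999) 167--172;
arXiv:math/9803138.

\bibitem{Pa} S.~Park, \emph{Skeins, $q$-series, and modularity},
arXiv:2601.18042.

\bibitem{R1} L.~Rozansky, \emph{The universal $R$-matrix, Burau
representation, and the Melvin--Morton expansion of the colored Jones
polynomial}, Adv. Math. \textbf{134} (1998) 1--31.

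\bibitem{R2} L.~Rozansky, \emph{A contribution of a $U(1)$-reducible
connection to quantum invariants of links I: $R$-matrix and Burau
representation}, arXiv:math/9806004.

\bibitem{R3} L.~Rozansky, \emph{A universal $U(1)$-RCC invariant of links and
rationality conjecture}, arXiv:math/0201139.

\end{thebibliography}

\end{document}
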